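\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\def\PP{\mathsf{P}}
\def\QQ{\mathsf{Q}}
\def\MM{\mathcal{M}}
\def\GG{\mathcal{G}}
\def\XX{\mathcal{X}}
\def\EE{\mathcal{E}}
\def\II{\mathcal{I}}
\def\JJ{\mathfrak{I}}
\def\RR{\mathbb{R}}
\def\one{\mathbf{1}}
\def\id{\mathrm{id}}
\def\supp{\mathrm{supp}}
\def\conv{\mathrm{conv}}

\begin{document}

\title[Curtain transports for arbitrary marginals]{Curtain transports and non-linear martingale optimal transport for arbitrary marginals}
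\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given two laws on the line in convex order and a convex function $\gamma$, we determine all the conditional expectations of $\gamma$ that their martingale couplings can produce. These form the closed convex hull of those produced by curtain transports, and are described by one inequality per interval. This removes the finite support hypothesis from a theorem of Cox and Vidmar and settles two of their questions. We then solve the associated non-linear transport problem: a single coupling is optimal for every concave gain, and the value is given by a formula in the marginals. The sharp upper bound for VIX futures is a special case.
\end{abstract}

\maketitle

\section{Introduction}
Let $(X_1,X_2)$ be a real martingale with prescribed marginal laws, and let $\gamma$ be convex. We ask which functions of $X_1$ can occur as the conditional expectation of $\gamma(X_2)$, and how to maximize a concave functional of that conditional expectation. Cox and Vidmar \cite{CV} answered the first question when $X_1$ takes finitely many values, and in that case reduced the second to a concave programme over a polytope. Here both questions are answered for arbitrary marginals.

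\smallskip
\noindent{\bf General notation.} As in \cite{CV}, $\QQ[Z]$ is the integral of $Z$ against $\QQ$, $\QQ[Z;A]:=\QQ[Z\one_A]$, and $\QQ[Z\vert\,\cdot\,]$ is a conditional expectation; also $(g\otimes f)(x,y):=g(x)f(y)$. Throughout, $\JJ\subset\RR$ is a non-empty open interval, $\mu_1$ and $\mu_2$ are Borel probabilities on $\JJ$ of finite mean and in convex order, and $\gamma:\JJ\to\RR$ is convex with $\mu_2[\gamma^+]<\infty$. We put $m:=\mu_2[\gamma]-\mu_1[\gamma]\in[0,\infty)$.

\subsection{Motivation: bounds for VIX derivatives}
By a \emph{model} we mean a random element $(X_1,W,X_2)$ of $\JJ\times[0,\infty)\times\JJ$, under a probability $\QQ$, such that $X_i$ has law $\mu_i$ and
\[
\QQ[X_2\vert X_1,W]=X_1,\qquad \QQ[\gamma(X_2)\vert X_1,W]-\gamma(X_1)=W\quad\text{a.s.}
\]
Take $\JJ=(0,\infty)$ and $\gamma=-\frac2\tau\ln$, and let $X_1,X_2$ be the S\&P~500 at two dates $\tau=30$ days apart. Then $W$ is the squared VIX. Guyon, Menegaux and Nutz \cite[Theorem~4.1]{GMN} showed that the super- and subreplication prices of the VIX future are the supremum and the infimum of $\QQ[\sqrt W]$ over all models. They also showed that the classical upper bound $\sqrt m$ is sharp precisely when two laws in the plane are in convex order \cite[Theorem~5.2]{GMN}.

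\subsection{The non-linear problem and earlier work}
Let $\MM$ be the set of martingale transports $\nu(dx,dy)=\mu_1(dx)\nu_x(dy)$ of $\mu_1$ to $\mu_2$. We call $w_\nu(x):=\nu_x[\gamma]-\gamma(x)$ the \emph{profile} of $\nu$, and set $\XX:=\{w_\nu:\nu\in\MM\}\subset L^1(\mu_1)$. Each $\nu\in\MM$ is a model, with $W=w_\nu(X_1)$. For concave $\phi:[0,\infty)\to\RR$, the problem studied in \cite{CV} is
\begin{equation}\label{eq:opt}
\max_{\nu\in\MM}J(\nu),\qquad J(\nu):=\mu_1[\phi(w_\nu)].
\end{equation}

The main theorem of that paper \cite[Theorem~2.24]{CV} says, after a change of sign and a translation, that if $\mu_1$ is carried by $n$ points then $\XX=\conv(\EE)$. Here $\EE$ is the set of profiles of the \emph{curtain transports} (Definition~\ref{def:curtain} below), of which there may be $n!$. A closed-form solution of \eqref{eq:opt} is given there for $n=2$. For general $\mu_1$, Cox and Vidmar ask whether $\XX$ is still the convex hull of $\EE$ \cite[Question~2.28]{CV}, and whether curtain transports are still shadow couplings in the sense of Beiglb\"ock and Juillet \cite{BJ2}, with lifts of a conjectured form \cite[Question~2.14]{CV}.

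Problem \eqref{eq:opt} has since become an example in the theory of weak martingale transport. That theory provides, under growth and continuity conditions, existence of optimizers, a monotonicity principle, and continuity in the marginals \cite{BP,BJMP}. Jourdain and Pammer \cite{JP} extend the continuity to the subreplication price. These results do not identify $\XX$, the optimal profile or the value.

\subsection{Main results}
Let $\II$ be the set of intervals $I=(a,b)$ with $a<b$ in $\JJ$. For $I\in\II$ let $\ell_I$ be the affine function that agrees with $\gamma$ at $a$ and $b$, and set
\[
G_I:=(\ell_I-\gamma)^+=(\ell_I-\gamma)\one_I .
\]
This function is bounded and continuous. Let $\GG$ consist of the finite (possibly empty) sums $G_{I_1}+\dots+G_{I_k}$ over pairwise disjoint intervals.

First, for arbitrary marginals (Theorem~\ref{thm:main}),
\[
\XX=\overline{\conv}(\EE)=\big\{w\ge0:\ \mu_1[w]=m,\ \mu_1[(G_I-w)^+]\le\mu_2[G_I]\text{ for all }I\in\II\big\}.
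\]
The closure cannot be omitted (Example~\ref{ex:closure}). The same inequalities characterize the joint laws of $(X_1,W)$ in models (Corollary~\ref{cor:joint}). If $\gamma$ is strictly convex, the curtain transports correspond bijectively to the extreme points of $\XX$, all of which are exposed (Theorem~\ref{thm:extreme}). Every curtain transport is a shadow coupling, but not always with a lift of the conjectured form (Corollary~\ref{cor:shadow} and Example~\ref{ex:lift}).

Second, there is a profile $w^*$ whose law precedes, in convex order, the law of $W$ in every model. It therefore solves \eqref{eq:opt} for all $\phi$ at once. Its law is determined by $\mu_1[(w^*-t)^+]=C(t)$, where
\begin{equation}\label{eq:C}
C(t):=\sup_{G\in\GG}\big(\mu_1[(G-t)^+]-\mu_2[G]\big),\qquad t\ge0
\end{equation}
(Theorem~\ref{thm:universal}). In particular the superreplication price of the VIX future is
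\begin{equation}\label{eq:vix}
\frac14\int_0^\infty\big(m-C(t)\big)\,t^{-3/2}\,dt .
\end{equation}
We deduce a modulus of continuity for the value, a polynomial algorithm for finitely supported marginals, and a duality that uses only finitely generated portfolios. The duality covers minimization too. For minimization we obtain no formula like \eqref{eq:vix}, and there is in general no optimizer common to all $\phi$ (Example~\ref{ex:min}).

Several ingredients are borrowed. Our exchange argument is an integrated form of the three-point rerouting of \cite{BJ1}. The link between ordered supports and linear optimality is a variant of \cite[Theorem~1.1]{BJ2}, and Lemma~\ref{lem:tight} is close in spirit to the description of shadows by potentials in \cite{BHN}. We shall find that $\XX$ is the core of a convex game, so that Theorem~\ref{thm:main} parallels the description of such cores by Shapley \cite{Sh} and Delbaen \cite{De}. From this viewpoint $w^*$ is Fujishige's lexicographically optimal base \cite{Fu}, or the egalitarian allocation of Dutta and Ray \cite{DR}, and we adapt the argument known for these. An optimizer independent of the cost also occurs in barycentric weak transport on the line \cite{GRSST}.

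\subsection{Plan of the paper}
Section~\ref{sec:profiles} describes $\XX$ and its extreme points. Section~\ref{sec:nonlinear} treats \eqref{eq:opt}: the general solution is in Subsection~\ref{sub:general}, finite supports are in Subsection~\ref{sub:finite}, and minimization and duality are in Subsection~\ref{sub:duality}.

\section{Profiles of martingale transports}\label{sec:profiles}
To cover models as well as transports, we allow additional information at time $1$. In this section $E$ is a Polish space with a Borel probability $\PP$, and $X:E\to\JJ$ is a Borel map with law $\mu_1$. The setting of the Introduction is the \emph{canonical case} $(E,\PP,X)=(\JJ,\mu_1,\id)$.

Now $\MM$ denotes the set of probabilities $\nu(de,dy)=\PP(de)\nu_e(dy)$ on $E\times\JJ$ with second marginal $\mu_2$ and $\nu_e[\id]=X(e)$ a.s. We use versions for which every $\nu_e$ has mean $X(e)$ and integrates $\gamma$. The profile is $w_\nu(e):=\nu_e[\gamma]-\gamma(X(e))\ge0$, and $\XX\subset L^1(\PP)$ is the set of profiles.

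\begin{definition}\label{def:curtain}
For $\nu\in\MM$, let $O_e$ be the interior of the convex hull of $\supp(\nu_e)$. Say that $e$ \emph{straddles} $e'$, written $e\rhd e'$, if $\nu_{e'}(O_e)>0$.
\begin{enumerate}[(i)]
\item $\nu$ is a \emph{curtain transport} if there is a Borel set $E_0$ of full measure in which no two distinct points straddle each other. The set of profiles of curtain transports is $\EE$.
\item For Borel $g:E\to\RR$, $\nu$ is \emph{$g$-ordered} if there is a Borel set $E_0$ of full measure on which $e\rhd e'$ implies $g(e)\le g(e')$.
\end{enumerate}
\end{definition}

\begin{remark}
Neither property of $\nu$ involves $\gamma$. In the canonical case (i) agrees with \cite[Definition~2.6]{CV}. That definition asks for a Borel set $\Gamma$ carrying $\nu$ such that, for $x\neq x'$, the sections $\Gamma_x$ and $\Gamma_{x'}$ do not each have a point strictly between two points of the other. Given $\Gamma$, take $E_0=\{x:\nu_x(\Gamma_x)=1\}$. Given $E_0$, take $\Gamma=\{(x,y):x\in E_0,\ y\in\supp(\nu_x)\}$.
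\end{remark}

\begin{remark}\label{rem:rect}
The relation $\rhd$ is the union, over rationals $p<q$, of the Borel rectangles $B_{pq}\times B'_{pq}$, where
\[
B_{pq}:=\{e:[p,q]\subset O_e\},\qquad B'_{pq}:=\{e:\nu_e((p,q))>0\}.
\]
The sets $\{e\ne e'\}$ and $\{g(e)>g(e')\}$ are also countable unions of Borel rectangles. Hence so is the set of pairs forbidden in (i), or in (ii). A null rectangle has a null side, which can be deleted from $E_0$. To verify (i) or (ii) it is therefore enough to show that the forbidden pairs form a $\PP\times\PP$-null set.
\end{remark}

\begin{lemma}\label{lem:compact}
$\XX$ is non-empty, convex and weakly compact in $L^1(\PP)$.
\end{lemma}
\begin{proof}
Non-emptiness follows from Strassen's theorem \cite{St}, and convexity is clear. As the marginals are fixed, every sequence in $\MM$ has a subsequence $(\nu^n)$ converging weakly to a coupling $\nu$ of $\PP$ and $\mu_2$. Then $\nu^n[g\otimes f]\to\nu[g\otimes f]$ for bounded Borel $g$ and $f\in L^1(\mu_2)$. To see this, approximate first $f$ in $L^1(\mu_2)$ and then $g$ in $L^1(\PP)$ by bounded continuous functions; the errors are uniform over all couplings. Taking $f=\id$ gives $\nu\in\MM$, and taking $f=\gamma$ gives $w_{\nu^n}\to w_\nu$ weakly. The Eberlein--\v{S}mulian theorem concludes the proof.
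\end{proof}

In the canonical case, part (i) of the next result is \cite[Proposition~2.18(i)]{CV}.

\begin{proposition}\label{prop:exchange}
Let $\gamma$ be strictly convex and $\nu\in\MM$.
\begin{enumerate}[(i)]
\item If $g$ is bounded Borel and $w_\nu$ minimizes $\PP[gw]$ over $w\in\XX$, then $\nu$ is $g$-ordered.
\item If $w_\nu$ is an extreme point of $\XX$, then $\nu$ is a curtain transport.
\end{enumerate}
\end{proposition}
\begin{proof}
Define
\[
c(e,e'):=\frac13\iiint_{a<y<b}G_{(a,b)}(y)\,\nu_e(da)\,\nu_{e'}(dy)\,\nu_e(db).
\]
The integrand is at most $|\gamma(a)|+|\gamma(y)|+|\gamma(b)|$, so $c$ is finite and integrable. By strict convexity, $c(e,e')>0$ if and only if $e\rhd e'$.

Let $k$ be Borel with $0\le k\le c$. With $0/0:=0$, put
\[
\rho:=\frac{k(e,e')}{3c(e,e')}\one_{\{a<y<b\}}\,\PP(de)\,\PP(de')\,\nu_e(da)\,\nu_{e'}(dy)\,\nu_e(db).
\]
Writing $\beta_{ayb}$ for the probability on $\{a,b\}$ with mean $y$, set
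\[
\nu^k:=\nu+\int(\delta_{e'}-\delta_e)\times(\beta_{ayb}-\delta_y)\,d\rho .
\]
The subtracted measures satisfy $\int\delta_{e'}\times\delta_y\,d\rho\le\frac13\nu$ and $\int\delta_e\times\beta_{ayb}\,d\rho\le\frac23\nu$, so $\nu^k\ge0$. The perturbation changes neither the marginals nor the conditional means, so $\nu^k\in\MM$. Since $(\beta_{ayb}-\delta_y)[\gamma]=G_{(a,b)}(y)$, for bounded Borel $h$ we have
\begin{equation}\label{eq:flow}
\PP[h\,(w_{\nu^k}-w_\nu)]=\iint\big(h(e')-h(e)\big)k(e,e')\,\PP(de)\,\PP(de').
\end{equation}

(i). Take $h=g$ and $k=c\,\one_{\{g(e)>g(e')\}}$. Minimality and \eqref{eq:flow} force $k=0$ a.e., and Remark~\ref{rem:rect} applies.

(ii). Let $s(e,e'):=c(e,e')\wedge c(e',e)$. For a Borel set $B$ put $k:=s\one_{B\times B^c}$ and $k':=s\one_{B^c\times B}$. By \eqref{eq:flow} and the symmetry of $s$, $w_\nu$ is the midpoint of $w_{\nu^k}$ and $w_{\nu^{k'}}$. Hence $w_{\nu^k}=w_\nu$, and \eqref{eq:flow} with $h=\one_{B^c}$ gives $s=0$ a.e.\ on $B\times B^c$. Letting $B$ run through a countable base of $E$, we get $s=0$ a.e.\ off the diagonal. Apply Remark~\ref{rem:rect} again.
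\end{proof}

\begin{corollary}\label{cor:exist}
For every bounded Borel $g$ there is a $g$-ordered curtain transport.
\end{corollary}
\begin{proof}
The claim does not involve $\gamma$, so we may take $\gamma(y)=\sqrt{1+y^2}$. The minimizers of $\PP[gw]$ form a non-empty weakly compact face of $\XX$. By the Krein--Milman theorem this face contains an extreme point of $\XX$, to which both parts of Proposition~\ref{prop:exchange} apply.
\end{proof}

We return to general convex $\gamma$. Every profile $w=w_\nu$ satisfies the \emph{chord inequalities}
\begin{equation}\label{eq:chord}
\PP[(G_I(X)-w)^+]\le\mu_2[G_I],\qquad I\in\II .
\end{equation}
Indeed, $w_\nu\ge0$ gives $(G_I(X(e))-w_\nu(e))^+=(\nu_e[\ell_I-\gamma])^+\le\nu_e[G_I]$.

Now let $w\ge0$ be any function satisfying \eqref{eq:chord}. Summing over disjoint intervals yields
\begin{equation}\label{eq:chords}
\PP[(G(X)-w)^+]\le\mu_2[G],\qquad G\in\GG .
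\end{equation}
Consequently, for Borel $A\subset E$,
\begin{equation}\label{eq:F}
\PP[w;A]\ge F(A):=\sup_{G\in\GG}\big(\PP[G(X);A]-\mu_2[G]\big).
\end{equation}
The key point is that ordered transports attain this bound.

\begin{lemma}\label{lem:tight}
If $\nu$ is $\one_A$-ordered, then $\PP[w_\nu;A]=F(A)$. Moreover, the measure $\nu(A\times\cdot)$ is the same for all $\one_A$-ordered $\nu$.
\end{lemma}
\begin{proof}
Put $\theta:=\PP(A\cap\{X\in\cdot\})$ and $\eta:=\nu(A\times\cdot)$. For $z\in\RR$ let
\begin{equation}\label{eq:D}
\begin{split}
D_e(z)&:=\nu_e[(\cdot-z)^+]-(X(e)-z)^+,\\
D(z)&:=\int_AD_e(z)\,\PP(de)=(\eta-\theta)[(\cdot-z)^+].
\end{split}
\end{equation}
Then $D_e\ge0$ and $\{D_e>0\}=O_e$. The function $D$ is continuous, vanishes off $\JJ$, and tends to $0$ at $\pm\infty$. Let $\gamma''$ be the second derivative measure of $\gamma$. Taylor's formula at $X(e)$ and Tonelli's theorem give $w_\nu(e)=\int D_e\,d\gamma''$, whence $\PP[w_\nu;A]=\int D\,d\gamma''$.

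Take $E_0$ as in Definition~\ref{def:curtain}(ii). The set $U:=\bigcup_{e\in A\cap E_0}O_e$ contains $\{D>0\}$, and by Lindel\"of's theorem it is the union of countably many of these $O_e$. So $\nu_{e'}(U)=0$ for $e'\in E_0\setminus A$. In other words, $\eta$ and $\mu_2$ agree on $U$.

Let $\varepsilon>0$ and let $I=(a,b)$ be a component of $\{D>\varepsilon\}$. Then $D(a)=D(b)=\varepsilon$, $I\in\II$ and $I\subset U$. The Green representation on $I$ reads, for all $y\in\JJ$,
\[
G_I(y)=\int_I\Big(\frac{b-z}{b-a}(y-a)^++\frac{z-a}{b-a}(y-b)^+-(y-z)^+\Big)\gamma''(dz).
\]
Integrating it against $\theta-\eta$ we obtain
\begin{equation}\label{eq:green}
\theta[G_I]-\mu_2[G_I]=(\theta-\eta)[G_I]=\int_I(D-\varepsilon)\,d\gamma''.
\end{equation}
Summing over finitely many components and taking the supremum gives $F(A)\ge\int(D-\varepsilon)^+d\gamma''$. As $\varepsilon\downarrow0$ this becomes $F(A)\ge\PP[w_\nu;A]$. The reverse inequality is \eqref{eq:F}.

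For the last assertion, apply the first with $\gamma=(\cdot-z)^+$ for each $z\in\RR$. The integrals of these functions determine $\nu(A\times\cdot)$.
\end{proof}

Here is the first main result.

\begin{theorem}\label{thm:main}
The following subsets of $L^1(\PP)$ coincide:
\begin{enumerate}[(i)]
\item the norm-closed convex hull of $\EE$;
\item $\XX$;
\item the set of $w\ge0$ with $\PP[w]=m$ that satisfy the chord inequalities \eqref{eq:chord};
\item the set of $w$ with $\PP[w]=m$ and $\PP[w;A]\ge F(A)$ for all Borel $A$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma~\ref{lem:tight}, $F(E)=m$. If $\nu$ is $(\one_A+\one_B)$-ordered, the same lemma gives
\[
F(A\cup B)+F(A\cap B)=\PP[w_\nu;A]+\PP[w_\nu;B]\ge F(A)+F(B).
\]
Thus $F$ is a convex game, and (iv) is its core.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each set is contained in the next, by Lemma~\ref{lem:compact}, \eqref{eq:chord} and \eqref{eq:F}. Let $w$ belong to (iv), let $g$ be bounded Borel, and let $\nu$ be a $g$-ordered curtain transport. Then $\nu$ is $\one_{\{g>s\}}$-ordered for every $s$, so by Lemma~\ref{lem:tight}
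\[
\PP[w-w_\nu;g>s]=\PP[w;g>s]-F(\{g>s\})\ge0 .
\]
Since $\PP[w-w_\nu]=0$, Fubini's theorem yields
\begin{equation}\label{eq:layer}
\PP[gw]-\PP[gw_\nu]=\int_\RR\PP[w-w_\nu;g>s]\,ds\ge0 .
\end{equation}
No continuous linear functional therefore separates $w$ strictly from $\EE$. By the Hahn--Banach theorem, $w$ belongs to (i).
\end{proof}

\begin{corollary}\label{cor:linear}
Let $g$ be bounded Borel. A profile $w$ minimizes $\PP[gw]$ over $\XX$ if and only if $\PP[w;g>s]=F(\{g>s\})$ for all $s$. If $\gamma$ is strictly convex, the transports with a minimizing profile are exactly the $g$-ordered ones.
\end{corollary}
\begin{proof}
The integrand in \eqref{eq:layer} is nonnegative and right-continuous, which gives the first claim. The second follows from the first, Lemma~\ref{lem:tight} and Proposition~\ref{prop:exchange}(i).
\end{proof}

\begin{corollary}\label{cor:joint}
A probability $\rho$ on $\JJ\times[0,\infty)$ with first marginal $\mu_1$ is the law of $(X_1,W)$ in some model if and only if
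\[
\rho[W]=m\quad\text{and}\quad\rho[(G_I(X_1)-W)^+]\le\mu_2[G_I]\ \text{ for all }I\in\II .
\]
\end{corollary}
\begin{proof}
Take $E=\JJ\times[0,\infty)$ with coordinates $(X_1,W)$, $\PP=\rho$ and $X=X_1$. A model exists if and only if $W\in\XX$. Now use the equality of (ii) and (iii).
\end{proof}

\begin{remark}
In particular, $(X_1,\gamma(X_1)+W)$ precedes $(X_2,\gamma(X_2))$ in the planar convex order as soon as all their linear projections are in convex order. For general planar laws this implication is false; see \cite{Pi,Gu}.
\end{remark}

The second main result identifies the extreme points.

\begin{theorem}\label{thm:extreme}
Let $\gamma$ be strictly convex. For $\nu\in\MM$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\nu$ is a curtain transport;
\item for some bounded Borel $g$, $\nu$ is the only $g$-ordered member of $\MM$;
\item for some bounded Borel $g$, $\nu$ is the only minimizer of $\PP[gw_{\nu'}]$ over $\nu'\in\MM$;
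\item $w_\nu$ is an extreme point of $\XX$.
\end{enumerate}
Thus $\nu\mapsto w_\nu$ is a bijection from the curtain transports onto the extreme points of $\XX$, and every extreme point is exposed.
\end{theorem}
\begin{proof}
Corollary~\ref{cor:linear} gives (ii)$\Leftrightarrow$(iii), the implication (iii)$\Rightarrow$(iv) is clear, and (iv)$\Rightarrow$(i) is Proposition~\ref{prop:exchange}(ii). The final assertion follows from the equivalences. It remains to prove (i)$\Rightarrow$(ii). Let $E_0$ be as in Definition~\ref{def:curtain}(i).

\smallskip\noindent{\bf Construction of $g$.} Each set $E_0\cap B_{pq}\cap B'_{pq}$ has at most one point. Hence
\begin{equation}\label{eq:N}
N:=\{e\in E_0:\nu_e(O_e)>0\}\quad\text{is countable.}
\end{equation}
List its points without repetition as $e_1,e_2,\dots$. Let $L(e)$ be the standard Gaussian measure of $O_e$, and put
\[
g(e):=-L(e)-\sum_k2^{-k}\one_{\{L(e)\ge L(e_k),\ e\ne e_k\}} .
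\]
This bounded Borel function has two properties:
\begin{enumerate}[(a)]
\item if $L(e')<L(e)$, then $g(e)<g(e')$;
\item on each level set of $L$, $g$ equals a constant plus $\sum_k2^{-k}\one_{\{e_k\}}$.
\end{enumerate}
In particular each $\{e_k\}$ is a level set of $g$. We claim that
\begin{equation}\label{eq:strict}
g(e)<g(e')\quad\text{whenever $e\ne e'$ lie in $E_0$ and }e\rhd e'.
\end{equation}
For such a pair, $\nu_{e'}(O_e)>0=\nu_e(O_{e'})$. If $O_{e'}$ is non-empty, it meets $O_e$. It contains no endpoint of $O_e$, since such an endpoint would lie in $\supp(\nu_e)$. Hence $O_{e'}\subset O_e$ in all cases. If the inclusion is strict, (a) applies. Otherwise $e'\in N$ and $e\notin N$, and (b) applies. This proves \eqref{eq:strict}, so $\nu$ is $g$-ordered.

\smallskip\noindent{\bf Uniqueness.} Let $\nu'$ be $g$-ordered. By Corollary~\ref{cor:linear}, so is $\tilde\nu:=(\nu+\nu')/2$; objects attached to $\tilde\nu$ carry a tilde. By Lemma~\ref{lem:tight}, $\nu(A\times\cdot)=\tilde\nu(A\times\cdot)$ for all sets $A=\{g>s\}$, and therefore also for all sets $A=\{g=s\}$. In particular $\nu_e=\tilde\nu_e$ for a.e.\ $e\in N$.

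We show that $\tilde\nu_e(\tilde O_e)=0$ for a.e.\ $e\notin N$. If not, some $B:=(\tilde B_{pq}\cap\tilde B'_{pq})\setminus N$ has positive measure. Any two points of $B$ straddle each other for $\tilde\nu$, so $g$ is a.e.\ equal to a constant $s$ on $B$. The level set $A:=\{g=s\}$ contains a point outside $N$, so it does not meet $N$. By \eqref{eq:strict} and the definition of $N$, we have $\nu_{e'}(O_e)=0$ for all $e,e'\in A\cap E_0$.

Let $\eta:=\nu(A\times\cdot)=\tilde\nu(A\times\cdot)$, and define $D$ by \eqref{eq:D}; it is the same for $\nu$ and $\tilde\nu$. Computing with $\nu$ gives $\{D>0\}\subset\bigcup_{e\in A\cap E_0}O_e$, which is $\eta$-null by Lindel\"of's theorem. Computing with $\tilde\nu$ gives $D>0$ on $(p,q)$ and $\eta((p,q))>0$. This is a contradiction.

So for a.e.\ $e\notin N$, $\tilde\nu_e$ is carried by at most two points. As $\nu_e\le2\tilde\nu_e$ has the same mean, $\nu_e=\tilde\nu_e$. Hence $\nu=\tilde\nu=\nu'$.
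\end{proof}

From now on we are in the canonical case. Together with Theorem~\ref{thm:main}, the next example settles \cite[Question~2.28]{CV}.

\begin{example}\label{ex:closure}
Let $\JJ=\RR$ and $\gamma=\id^2$. Let $X_1$ be uniform on $(-1,1)$ and $X_2=X_1+Z$, where $Z$ is independent of $X_1$, symmetric, square integrable and unbounded, with $|Z|\ge3$. For these marginals the constant $m$ is a profile. If $\nu$ is a curtain transport, then by \eqref{eq:N} almost every $\nu_x$ is carried by two points $a(x)\le-2$ and $b(x)\ge2$. Hence $w_\nu(x)=(x-a(x))(b(x)-x)\ge b(x)-1$, which is not essentially bounded. Profiles are nonnegative, so $m$ is not a finite, or even a countable, convex combination of members of $\EE$.
\end{example}

To address \cite[Question~2.14]{CV} we recall two facts. For $\theta\le\mu_1$, among the measures $\eta\le\mu_2$ that dominate $\theta$ in convex order there is a least one for that order, the \emph{shadow} of $\theta$ \cite[Lemma~4.6]{BJ1}. A \emph{lift} is a law of a pair $(U,X_1)$ with $U$ uniform on $[0,1]$ and $X_1\sim\mu_1$. By \cite[Theorem~1.1]{BJ2}, each lift extends uniquely to a law $\QQ$ of $(U,X_1,X_2)$ such that $\QQ[X_2\vert U,X_1]=X_1$ and, for all $u$, $\QQ(U\le u,X_2\in\cdot)$ is the shadow of $\QQ(U\le u,X_1\in\cdot)$. This $\QQ$ is carried by a Borel set that contains no points $(u,x,y^-)$, $(u,x,y^+)$, $(u',x',y')$ with $u<u'$ and $y^-<y'<y^+$. The law of $(X_1,X_2)$ is the \emph{shadow coupling} of the lift.

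\begin{corollary}\label{cor:shadow}
Every curtain transport is a shadow coupling.
\end{corollary}
\begin{proof}
Take $\gamma(y)=\sqrt{1+y^2}$, and for the curtain transport $\nu$ take $g$ from Theorem~\ref{thm:extreme}(iii). Let $U$ be the randomized distributional transform of $-g(X_1)$. Then each event $\{g(X_1)>s\}$ is a.s.\ of the form $\{U\le u\}$. By minimality of shadows, the shadow coupling of this lift minimizes $\mu_1[w_{\nu'};g>s]$ over $\nu'\in\MM$ for every $s$. It therefore minimizes $\mu_1[gw_{\nu'}]$, and so equals $\nu$.
\end{proof}

\begin{example}\label{ex:lift}
The lifts conjectured in \cite{CV} have the form $X_1=h(U)$. These do not suffice. Let $\mu_1$ be uniform on $(-1,1)$ and let $\nu_x$ be the law on $\{\pm(1+|x|)\}$ with mean $x$. Then $x\rhd x'$ if and only if $|x'|<|x|$, so $\nu$ is a curtain transport. Suppose it were the shadow coupling of a lift with $X_1=h(U)$. The support property recalled above makes $|h|$ nondecreasing off a null set. As $|X_1|$ is uniform, $|h(u)|=u$ a.e. With $B:=\{h>0\}$, the law of $h(U)$ is then carried by $B\cup-([0,1]\setminus B)$. This set has $\mu_1$-measure $\frac12$, a contradiction.
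\end{example}

\section{Solution of the non-linear problems}\label{sec:nonlinear}

\subsection{The general case}\label{sub:general}
Recall the function $C$ of \eqref{eq:C}.

\begin{theorem}\label{thm:universal}
There is a unique $w^*\in\XX$ such that $\mu_1[(w^*-t)^+]=C(t)$ for all $t\ge0$. It has the following properties.
\begin{enumerate}[(i)]
\item The law of $w^*$ precedes in convex order the law of $W$ in every model. For every concave $\phi$, the maximum in \eqref{eq:opt} and the maximum of $\QQ[\phi(W)]$ over models both equal $\mu_1[\phi(w^*)]$.
\item If $\phi$ is strictly concave and this value is finite, then $\nu$ solves \eqref{eq:opt} if and only if $w_\nu=w^*$.
\item If $\nu$ is $w_\nu$-ordered, then $w_\nu=w^*$. The converse holds when $\gamma$ is strictly convex.
\item If $G\in\GG$ comes within $\delta\ge0$ of the supremum defining $C(t)$, then
\[
\mu_1\big[\,|w^*-t|\,;\ \{w^*>t\}\,\triangle\,\{G>t\}\big]\le\delta .
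\]
\end{enumerate}
\end{theorem}

\begin{remark}
For strictly convex $\gamma$, part (iii) describes the transports with profile $w^*$ geometrically: off a null set, no point straddles a point with a smaller value of the profile. Part (iv) recovers the function $w^*$ itself, and not only its law, from \eqref{eq:C}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
In any model, for $G\in\GG$,
\begin{equation}\label{eq:triangle}
(G(X_1)-t)^+\le(G(X_1)-W)^++(W-t)^+ .
\end{equation}
By Corollary~\ref{cor:joint} and \eqref{eq:chords}, it follows that
\begin{equation}\label{eq:lower}
C(t)\le\QQ[(W-t)^+],\qquad t\ge0 .
\end{equation}

Call $w\in\XX$ \emph{tight} if $\mu_1[w;w>t]=F(\{w>t\})$ for all $t\ge0$. For tight $w$,
\begin{equation}\label{eq:upper}
\mu_1[(w-t)^+]=\sup_{G\in\GG}\big(\mu_1[G-t;w>t]-\mu_2[G]\big)\le C(t),
\end{equation}
and equality holds by \eqref{eq:lower}.

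To find a tight profile, minimize $\mu_1[e^{-w}]$ over $\XX$. This functional is strictly convex and norm-continuous on $\XX$, so by Lemma~\ref{lem:compact} it has a unique minimizer $w^*$. Differentiating along the segment from $w^*$ to $w\in\XX$ gives $\mu_1[g(w-w^*)]\ge0$, where $g:=-e^{-w^*}$. Now $g$ is a bounded, strictly increasing function of $w^*$. By Corollary~\ref{cor:linear}, $w^*$ is tight, and so $\mu_1[(w^*-t)^+]=C(t)$. Any other profile with this property has the same law as $w^*$. It then also minimizes $\mu_1[e^{-w}]$, and equals $w^*$.

(i). The nonnegative variables $w^*$ and $W$ both have mean $m$, so \eqref{eq:lower} is the stated convex order. The inequality $\QQ[\phi(W)]\le\mu_1[\phi(w^*)]$ follows from Strassen's theorem and Jensen's inequality.

(ii). If $\nu$ were optimal with $w_\nu\ne w^*$, the profile $(w_\nu+w^*)/2$ would give a strictly larger value.

(iii). If $\nu$ is $w_\nu$-ordered, then $w_\nu$ is tight by Lemma~\ref{lem:tight}, so it equals $w^*$. Conversely, let $\gamma$ be strictly convex and $w_\nu=w^*$. By Proposition~\ref{prop:exchange}(i), $\nu$ is $g$-ordered, that is, $w_\nu$-ordered.

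(iv). Take $W=w^*(X_1)$ in \eqref{eq:triangle}. The right side minus the left side is nonnegative, and equals $|w^*-t|$ on the symmetric difference. Its integral is at most $\mu_2[G]+C(t)-\mu_1[(G-t)^+]\le\delta$.
\end{proof}

\begin{corollary}\label{cor:value}
Let $\phi$ be concave, continuous and nondecreasing, with $\phi(0)=0$. Put $\beta:=\lim_{t\to\infty}\phi(t)/t$, and let $\kappa$ be the measure $-\phi''$ on $(0,\infty)$.
\begin{enumerate}[(i)]
\item The value of \eqref{eq:opt} is
\[
v(\mu_1,\mu_2)=\beta m+\int\big(m-C(t)\big)\,\kappa(dt).
\]
For $\phi=\sqrt{\cdot}$ this is \eqref{eq:vix}.
\item If $\phi$ is strictly concave, then $v(\mu_1,\mu_2)=\phi(m)$ if and only if
\[
\mu_1[(G_I-m)^+]\le\mu_2[G_I]\quad\text{for all }I\in\II .
\]
\item Let $\gamma$ be $L$-Lipschitz and let $\tilde\mu_1,\tilde\mu_2$ be a second pair in convex order. With $\mathcal W_1$ the Wasserstein distance and $d:=\mathcal W_1(\mu_1,\tilde\mu_1)+\mathcal W_1(\mu_2,\tilde\mu_2)$,
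\[
|v(\mu_1,\mu_2)-v(\tilde\mu_1,\tilde\mu_2)|\le\phi(3Ld).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), use $\phi(w)=\beta w+\int(w\wedge t)\,\kappa(dt)$ and $\mu_1[w^*\wedge t]=m-C(t)$. For (ii), by Jensen's inequality the value is $\phi(m)$ exactly when the constant $m$ is a profile; now apply Theorem~\ref{thm:main}.

For (iii), every $G\in\GG$ is $2L$-Lipschitz, so $|C(t)-\tilde C(t)|\le2Ld$. Also $|m-\tilde m|\le Ld$. The numbers $m-C(t)$ and $\tilde m-\tilde C(t)$ lie in $[0,t]$, so they differ by at most $t\wedge3Ld$. Insert this in (i).
\end{proof}

\begin{remark}
The modulus in (iii) is optimal up to the constant $3$. Indeed, for $\gamma=|\cdot|$, $\mu_1=\mu_2=\tilde\mu_1=\delta_0$ and $\tilde\mu_2=\frac12(\delta_{-d}+\delta_d)$, the values differ by $\phi(d)$.
\end{remark}

\subsection{Finitely supported marginals}\label{sub:finite}
The expression maximized in \eqref{eq:C} is additive over the intervals making up $G$. This allows a recursion to replace the enumeration of curtain transports.

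\begin{proposition}
Let $\supp(\mu_2)=\{y_0<\dots<y_r\}$ and $t\ge0$. Define $c_0:=0$ and
\[
c_j:=\max_{0\le i<j}\Big(c_i+\mu_1[(G_{(y_i,y_j)}-t)^+]-\mu_2[G_{(y_i,y_j)}]\Big),\qquad 1\le j\le r.
\]
Then $C(t)=c_r$. If $\mu_1$ is carried by $n$ points, $w^*$ is determined by $O(n)$ runs of this recursion.
\end{proposition}
\begin{proof}
In the proof of Lemma~\ref{lem:tight}, the components of $\{D>0\}$ now have their endpoints in $\supp(\mu_2)$, and \eqref{eq:green} holds for them with $\varepsilon=0$. So intervals with such endpoints suffice in \eqref{eq:F}. By the equality in \eqref{eq:upper}, they also suffice in \eqref{eq:C}. An interval $(y_{j-1},y_j)$ contributes a nonnegative amount, so gaps between the chosen intervals may be filled. This gives $C(t)=c_r$.

If $\mu_1$ has $n$ atoms, $C$ is convex and piecewise affine, and its at most $n$ kinks are the values of $w^*$ (extend $C$ by $m-t$ for $t<0$). A run at $t$ returns a maximizer $G$, and with it the line $s\mapsto\mu_1[G-s;G>t]-\mu_2[G]$, which supports $C$ at $t$. We use the method of Eisner and Severance \cite{ES}. Start from the supporting lines $m-s$ and $0$, and repeatedly evaluate $C$ where two neighbouring known lines meet, unless that point is already known to lie on the graph. Each run confirms such a point or supports a new piece or kink, so $O(n)$ runs find $C$. One more run strictly between each pair of consecutive kinks gives the sets $\{w^*>t\}$, by Theorem~\ref{thm:universal}(iv) with $\delta=0$.
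\end{proof}

\subsection{Minimization and duality}\label{sub:duality}
Let $\gamma$ be strictly convex and $\phi$ strictly concave. A minimizer of $J$ with finite value has an extreme profile, so it is a curtain transport by Theorem~\ref{thm:extreme}. However, Theorem~\ref{thm:universal}(i) has no counterpart for minimization.

\begin{example}\label{ex:min}
Let $\gamma=\id^2$, $\mu_1=\frac13\delta_0+\frac23\delta_1$ and $\mu_2=\frac16\delta_{-2}+\frac13\delta_0+\frac12\delta_2$. In every model, $W\in[0,4]$ on $\{X_1=0\}$ and $W\in[1,3]$ on $\{X_1=1\}$. Two members of $\MM$ are
\begin{align*}
\nu_0&=\delta_0, & \nu_1&=\tfrac14\delta_{-2}+\tfrac34\delta_2,\\
\nu'_0&=\tfrac12(\delta_{-2}+\delta_2), & \nu'_1&=\tfrac12(\delta_0+\delta_2).
\end{align*}
Their profiles are $(0,3)$ and $(4,1)$. So a model minimizes $\QQ[W\wedge1]$ only if $W=0$ on $\{X_1=0\}$, while it minimizes $\QQ[W\wedge3]=m-\QQ[(W-3)^+]$ only if $W=4$ there.
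\end{example}

The chord inequalities nevertheless give a dual description of both bounds. Absence of a duality gap is known for general portfolios, under the hypotheses of \cite[Theorem~4.1]{GMN} or \cite[Theorem~3.18]{CV}. The point of the next theorem is that finite sums of hinges suffice. These hinges are akin to the functionally generated portfolios of \cite[Section~6]{GMN}.

\begin{theorem}\label{thm:dual}
Let $f:[0,\infty)\to\RR$ be continuous, and let $\beta_0:=\lim_{w\to\infty}f(w)/w$ exist in $\RR$. Then
\begin{equation}\label{eq:dual}
\max_{\textup{models}}\QQ[f(W)]=\inf\Big(\mu_1[u]+\beta m+\sum_{I\in\mathcal S}\alpha_I\mu_2[G_I]\Big).
\end{equation}
The infimum is over finite $\mathcal S\subset\II$, $\alpha_I\ge0$ and $\beta>\beta_0$, and
\[
u(x):=\sup_{w\ge0}\Big(f(w)-\beta w-\sum_{I\in\mathcal S}\alpha_I(G_I(x)-w)^+\Big).
\]
\end{theorem}

\begin{remark}
Each competitor in \eqref{eq:dual} is the price $\mu_1[u_1]+\mu_2[u_2]$ of a superhedge. Put $u_1:=u-\beta\gamma$, $u_2:=\beta\gamma+\sum\alpha_IG_I$, and
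\[
\Delta(x,w):=-\sum\alpha_I\ell_I'\one_{\{G_I(x)>w\}},\qquad
\Gamma(x,w):=-\beta+\sum\alpha_I\one_{\{G_I(x)>w\}} .
\]
From $G_I(y)\ge\one_{\{G_I(x)>w\}}(\ell_I(y)-\gamma(y))$ we get, for all $x,w,y$,
\[
u_1(x)+u_2(y)+\Delta(x,w)(y-x)+\Gamma(x,w)(\gamma(y)-\gamma(x)-w)\ge f(w).
\]
The choices $f=\pm\sqrt{\cdot}$ give the two bounds for the VIX future.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Subtracting a linear function, assume $\beta_0=0$. The inequality ``$\le$'' follows from Corollary~\ref{cor:joint}.

Let $\mathcal P$ be the convex set of laws $\rho$ of $(X_1,W)$ with first marginal $\mu_1$ and $\rho[W]<\infty$. For finite $\mathcal S\subset\II$ and $\varepsilon>0$, let $\mathcal P(\mathcal S,\varepsilon)\subset\mathcal P$ be defined by
\[
\rho[W]\le m+\varepsilon,\qquad\rho[(G_I(X_1)-W)^+]\le\mu_2[G_I]+\varepsilon\quad(I\in\mathcal S).
\]
These sets are weakly compact and directed downwards. The map $\rho\mapsto\rho[f(W)]$ is continuous on each of them, because $f(w)=o(w)$. By \eqref{eq:F}, the chord inequalities imply $\rho[W]\ge m$. So by Corollary~\ref{cor:joint} the intersection of these sets consists exactly of the laws arising from models. Hence the maximum $v$ in \eqref{eq:dual} exists, and for $\delta>0$ we have $\rho[f(W)]<v+\delta$ on some $\mathcal P(\mathcal S,\varepsilon)$.

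Any model satisfies the finitely many constraints of this set strictly. The Lagrange multiplier theorem therefore gives $\beta,\alpha_I\ge0$ such that, for all $\rho\in\mathcal P$,
\[
\rho\Big[f(W)-\beta W-\sum\alpha_I(G_I(X_1)-W)^+\Big]+\beta m+\sum\alpha_I\mu_2[G_I]\le v+\delta .
\]
Here we have dropped the nonnegative term $\varepsilon(\beta+\sum\alpha_I)$ from the left side. Increasing $\beta$ slightly and replacing $\delta$ by $2\delta$, we may assume $\beta>0$. The supremum defining $u$ can then be restricted to a compact set independent of $x$. It is thus attained within $\delta$ by a bounded Borel function $w(x)$. Taking for $\rho$ the law of $(X_1,w(X_1))$ shows that the infimum in \eqref{eq:dual} is at most $v+3\delta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} J.~Backhoff-Veraguas and G.~Pammer. Stability of martingale optimal transport and weak optimal transport. \emph{Ann. Appl. Probab.} 32, 2022.
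\bibitem{BHN} M.~Beiglb\"ock, D.~Hobson and D.~Norgilas. The potential of the shadow measure. arXiv:2008.09936.
\bibitem{BJMP} M.~Beiglb\"ock, B.~Jourdain, W.~Margheriti and G.~Pammer. Stability of the weak martingale optimal transport problem. arXiv:2109.06322.
\bibitem{BJ1} M.~Beiglb\"ock and N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.} 44:42--106, 2016.
\bibitem{BJ2} M.~Beiglb\"ock and N.~Juillet. Shadow couplings. \emph{Trans. Amer. Math. Soc.} 374, 2021. Numbering as in the preprint arXiv:1609.03340.
\bibitem{CV} A.~M.~G.~Cox and M.~Vidmar. The structure of non-linear martingale optimal transport problems. arXiv preprint, March 2019.
\bibitem{De} F.~Delbaen. Convex games and extreme points. \emph{J. Math. Anal. Appl.} 45, 1974.
\bibitem{DR} B.~Dutta and D.~Ray. A concept of egalitarianism under participation constraints. \emph{Econometrica} 57, 1989.
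\bibitem{ES} M.~J.~Eisner and D.~G.~Severance. Mathematical techniques for efficient record segmentation in large shared databases. \emph{J. ACM} 23, 1976.
\bibitem{Fu} S.~Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Math. Oper. Res.} 5, 1980.
\bibitem{GRSST} N.~Gozlan, C.~Roberto, P.-M.~Samson, Y.~Shu and P.~Tetali. Characterization of a class of weak transport-entropy inequalities on the line. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 2018.
\bibitem{Gu} O.~Gu\'eant. Convex order beyond dimension one: projection tests, counterexamples and Gaussian mixtures. arXiv:2610.07404.
\bibitem{GMN} J.~Guyon, R.~Menegaux and M.~Nutz. Bounds for VIX futures given S\&P~500 smiles. \emph{Finance Stoch.} 21, 2017. arXiv:1609.05832.
\bibitem{JP} B.~Jourdain and G.~Pammer. An extension of martingale transport and stability in robust finance. arXiv:2304.09551.
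\bibitem{Pi} I.~Pinelis. Does the convex order between the distributions of linear functionals imply the convex order between the probability distributions over $\mathbb R^d$? arXiv:2510.04269.
\bibitem{Sh} L.~S.~Shapley. Cores of convex games. \emph{Internat. J. Game Theory} 1, 1971.
\bibitem{St} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 1965.
\end{thebibliography}
\end{document}
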